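\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcounter{mt}
\renewcommand{\themt}{\Alph{mt}}
\newtheorem{MainTheorem}[mt]{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\OO}{O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Ber}{\mathcal{B}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[A Gaussian proof of the pseudo-Riemannian Weyl principle]
{A Gaussian proof of the pseudo-Riemannian Weyl principle}
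\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it MSC classification}: 53C65, 53C50}

\begin{abstract}
Bernig, Faifman and Solanes constructed Lipschitz-Killing curvature measures on
pseudo-Riemannian manifolds and showed that they commute with isometric
immersions. We give a short proof of this theorem, of the uniqueness statement
that accompanies it, and of its extension to light-cone regular metrics of
changing signature. All the curvature measures come from one Gaussian form on the
cotangent bundle, which makes sense for complex metrics with positive real part.
Its behaviour under restriction follows from the Gauss equation, and indefinite
metrics are reached by a single passage to the limit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Weyl principle and indefinite metrics}

Weyl \cite{weyl} discovered that the coefficients in the volume of a thin tube
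around a submanifold of Euclidean space depend only on the induced metric. They
are integrals of the Lipschitz-Killing curvatures, and Federer \cite{federer}
localized them to curvature measures. In the language of Alesker's theory of
valuations on manifolds, every Riemannian manifold thus carries curvature
measures $\Lambda_0,\Lambda_1,\dots$, and these are preserved by restriction to
submanifolds. See Fu and Wannerer \cite{fu_wannerer} for a treatment by moving
frames.

For an indefinite metric the differential forms that represent $\Lambda_k$ blow up
along the light cone. Bernig, Faifman and Solanes \cite{bfs} showed that the
principle nevertheless survives, once generalized and complex valued curvature
measures are admitted. Their proof builds the forms separately on the two sides of
the light cone and continues them across it, using a frame bundle adapted to an
auxiliary Riemannian metric. The restriction is then computed with the help of a
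distributional integral in two variables and an indefinite version of Weyl's
lemma. For uniqueness they invoke the classification of $\OO(p,q)$-invariant
generalized valuations by Bernig and Faifman \cite{bf}. The sequels
\cite{bfs_unique,bfs_crofton} build on this construction, and we know of no other
proof. The purpose of this paper is to give one that needs none of these steps.

\subsection{Statement of the results}

A \emph{Weyl invariant} assigns to every pseudo-Riemannian manifold $M$ a
generalized valuation, or a generalized curvature measure, $\psi^M$ with the
following property: for each isometric immersion $e\colon M\looparrowright N$, the
restriction $e^*\psi^N$ is defined and equals $\psi^M$. These are the functors
considered in \cite{bfs}. The terminology is recalled in Section
\ref{sec:background}. We write $\bi=\sqrt{-1}$.

\begin{MainTheorem}[{\cite[Theorem D]{bfs}}]\label{thm:weyl}
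There are Weyl invariants $\Lambda_k$, $k\geq0$, with values in generalized
curvature measures, whose globalizations $\mu_k$ are Weyl invariants with values
in generalized valuations, such that the following hold.
\begin{enumerate}
\item[i)] On Riemannian manifolds $\Lambda_k$ is the $k$-th Lipschitz-Killing
curvature measure. In signature $(p,q)$ one has $\Lambda_{p+q}=\bi^q\vol$, and
$\Lambda_k=0$ for $k>p+q$. Moreover $\mu_0$ is the Euler characteristic $\chi$.
\item[ii)] Every Weyl invariant with values in generalized valuations has the form
$\sum_{k\geq0}a_k\mu_k+\sum_{k\geq1}b_k\bar\mu_k$, with unique $a_k,b_k\in\C$.
\end{enumerate}
\end{MainTheorem}

The metric induced on a submanifold may degenerate and change its signature.
Following \cite{bfs}, a real symmetric $2$-tensor $g$ on $X$ is called
\emph{LC-regular} if $0$ is a regular value of $v\mapsto g(v,v)$ on
$TX\setminus\underline 0$. An immersion into a pseudo-Riemannian manifold is called
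\emph{LC-transversal} if $0$ is a regular value of the dual quadratic form on the
set of non-zero conormal vectors.

By a \emph{complex metric} we mean a smooth complex symmetric $2$-tensor $G$ whose
real part is positive definite. We will see that it has \emph{smooth} curvature
measures $\Lambda_k^G$.

\begin{MainTheorem}[{cf.\ \cite[Theorem E]{bfs}}]\label{thm:lc}
Let $g$ be a real symmetric $2$-tensor on $X$, and let $e\colon X\looparrowright N$
be an isometric immersion into a pseudo-Riemannian manifold. Then $g$ is LC-regular
if and only if $e$ is LC-transversal. In that case $e^*\Lambda_k^N$ is defined, and
for every Riemannian metric $h$ on $X$
\begin{equation}\label{eq:main}
e^*\Lambda_k^N=\mathrm e^{\bi\pi k/4}\lim_{\epsilon\to0^+}
\Lambda_k^{\epsilon h-\bi g}.
\end{equation}
In particular, $e^*\Lambda_k^N$ depends only on $(X,g)$.
\end{MainTheorem}

Formula \eqref{eq:main} does not appear in \cite{bfs}, and it is what makes the
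proof short. The curvature measures of a complex metric are obtained by integrating
the form
\[
U_G=\mathrm e^{-\pi G^{-1}(\xi,\xi)}\,
\Ber_G\exp\Big(\nabla\xi+tG+\frac{R}{2\pi}\Big)
\]
along the rays of the cotangent bundle. Here $R$ is the curvature, $\Ber_G$ is a
Berezin integral, and the power of $t$ records the degree $k$. Restricting to a
submanifold amounts to integrating $U_G$ over the conormal directions. This
Gaussian integral produces exactly the term by which the Gauss equation changes
$R$. The signature plays no role until we let $\epsilon\to0$.

\subsection{Related work}

The ingredients have well-known sources. At $t=0$, $U_G$ is the Thom form of Mathai
and Quillen \cite{mq}. On Euclidean space it integrates to the Wills functional in
Hadwiger's Gaussian representation \cite{hadwiger}. Gaussian averages of double
forms are a standard tool for Lipschitz-Killing curvatures, see
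\cite{adler_taylor}.

Gilkey and Park \cite{gilkey_park} used complex metrics and analytic continuation
to derive the indefinite Chern-Gauss-Bonnet theorem, for non-degenerate boundary,
from the Riemannian one. Louko and Sorkin \cite{louko_sorkin} regularized
degenerate Lorentzian surfaces by adding a small positive imaginary part to the
metric; see also \cite{witten}. The closest precedent within valuation theory is
\cite{bfs_crofton}, where Crofton distributions on pseudo-Riemannian space forms
arise as boundary values of a family that depends analytically on the metric. Our
contribution is to construct the curvature measures themselves in this way, on
arbitrary manifolds.

For uniqueness we follow \cite{bfs} in reducing to flat space, and \cite{bf} in
studying the invariant defining current there. We prove the required dimension
bound directly, by an argument that treats null and non-null covectors alike.

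No lemma or theorem of \cite{bf,bfs,bfs_unique,bfs_crofton} is used in the proofs
of Theorems \ref{thm:weyl} and \ref{thm:lc}. Besides textbook material we use only
the general formalism of Section \ref{sec:background}, which involves no metric and
is needed to state the theorems. The other results of \cite{bfs}, such as the
continuity in H\"older norms and the tube formula, are not revisited.

\subsection{Plan of the paper}

Section \ref{sec:background} fixes the formalism. Sections \ref{sec:distributions}
and \ref{sec:lc} contain one analytic and two geometric lemmas. The curvature
measures are constructed in Section \ref{sec:construction} and restricted in
Section \ref{sec:restriction}. Their basic properties and uniqueness are proved in
Section \ref{sec:uniqueness}.

\section{Background. Curvature measures and their restrictions}
\label{sec:background}

\subsection{Notation}

Manifolds are smooth, connected and without boundary, and forms are complex valued.
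We fix orientations locally. The forms that describe valuations and curvature
measures change sign with the orientation of the base.

Let $M$ have dimension $n$. Its cosphere bundle is $\pi\colon\p_M\to M$, and
$\rho\colon T^*M\setminus\underline0\to\p_M$ is the quotient by positive dilations.
Forms on $\p_M$ are identified with the dilation invariant forms on
$T^*M\setminus\underline0$ that are killed by contraction $\iota_E$ with the Euler
field $E=\sum\xi_i\partial/\partial\xi_i$. The volume of the unit ball in $\R^j$ is
$\omega_j$.

For a closed cone $\Gamma$ of non-zero covectors, $\mathcal D'_\Gamma$ is the space
of generalized functions, or forms, with wave front set in $\Gamma$. A sequence
converges in $\mathcal D'_\Gamma$ if it converges weakly and its localized Fourier
transforms decay rapidly, uniformly along the sequence, in directions outside
$\Gamma$. We use the standard calculus of such sequences \cite[\S8.2]{hormander}.

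\subsection{Valuations and curvature measures}

Smooth forms $\phi\in\Omega^n(M)$ and $\omega\in\Omega^{n-1}(\p_M)$ define the
curvature measure
\[
[\phi,\omega](A,f)=\int_Af\phi+\int_{\nc(A)}\pi^*f\cdot\omega .
\]
Here $A$ is a compact differentiable polyhedron with conormal cycle $\nc(A)$, and
$f\in C^\infty(M)$. Its \emph{globalization} is the valuation $[[\phi,\omega]]$
obtained for $f=1$.

A \emph{generalized valuation} is uniquely described by a generalized function
$\zeta$ on $M$ and a generalized $n$-form $\tau$ on $\p_M$
\cite{alesker,alesker_bernig}. The form $\tau$ is closed and vertical, the latter
meaning that $\sum\xi_idx^i\wedge\tau=0$. The valuation $[[\phi,\omega]]$
corresponds to
\begin{equation}\label{eq:currents}
\zeta=\pi_*\omega,\qquad\tau=a^*(D\omega+\pi^*\phi),
\end{equation}
where $a$ is the antipodal map and $D$ is Rumin's differential operator, which
vanishes on closed forms. The Euler characteristic has $(\zeta,\tau)=(1,0)$.

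Formula \eqref{eq:currents} defines $[[\phi,\omega]]$ for generalized forms
$\phi,\omega$ as well. Such a pair also defines a \emph{generalized curvature
measure} $[\phi,\omega]$ in the sense of \cite{bfs}, which may be viewed as the map
$f\mapsto[[f\phi,\pi^*f\cdot\omega]]$.

\subsection{Restriction}

Restriction is a local operation, so consider an embedding
$e\colon X\hookrightarrow N$ of codimension $c$. If $c=0$, it is the ordinary
pull-back. For $c>0$, let $r\colon T^*N|_X\to T^*X$ be the restriction of
covectors, and let $K=\ker r$ be the conormal bundle, with image $\p_K$ in $\p_N$.
Let $Z$ be the oriented blow-up of $\p_N|_X$ along $\p_K$. There are natural maps
\[
X\xleftarrow{\ \gamma\ }\p_K\xrightarrow{\ \theta\ }\p_N,\qquad
\p_X\xleftarrow{\ \beta\ }Z\xrightarrow{\ \alpha\ }\p_N ,
\]
with $\beta$ induced by $r$. For $A\subset X$ one has
$\nc_N(A)=\theta(\gamma^{-1}A)+\alpha(\beta^{-1}\nc_X(A))$, and this equation
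orients the fibers of $\gamma$ and $\beta$. Hence the restrictions of
$[\phi,\omega]$ and $[[\phi,\omega]]$ to $X$ are represented by the pair
\begin{equation}\label{eq:restriction}
e^*(\phi,\omega):=(\gamma_*\theta^*\omega,\ \beta_*\alpha^*\omega).
\end{equation}

\begin{Theorem}[Alesker {\cite[\S3.5]{alesker}}]\label{thm:alesker}
Let $\Gamma\subset T^*\p_N\setminus\underline0$ be a closed cone that is disjoint
from the conormal bundles of the submanifolds $\p_N|_X$ and $\p_K$ of $\p_N$. Then
\eqref{eq:restriction} extends to a sequentially continuous linear operation on
$\omega\in\mathcal D'_\Gamma$. If moreover
$\Gamma_0\subset T^*N\setminus\underline0$ is a closed cone disjoint from $K$, then
the restriction of valuations extends to a sequentially continuous linear map on the
generalized valuations with
$(\zeta,\tau)\in\mathcal D'_{\Gamma_0}\times\mathcal D'_\Gamma$.
\end{Theorem}

The restriction of a generalized valuation or curvature measure is said to be
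\emph{defined} when these conditions hold. In the case of a curvature measure it is
then given by \eqref{eq:restriction}.

Formula \eqref{eq:restriction} becomes simpler on the cotangent bundle. Let
$C(A)\subset T^*M$ be the cycle formed by $A$, placed in the zero section, and the
cone over $\nc(A)$, oriented with the ray direction first. For a convex body in a
chart, this is the orientation for which the homeomorphism $(x,\xi)\mapsto x+\xi$
onto $\R^n$ is positive. So for $A\subset X$ we have, in adapted coordinates,
\[
C_N(A)=r^{-1}C_X(A)=C_X(A)\times\R^c
\]
with the product orientation. We orient the fibers of $\rho$ and $r$ accordingly.
If $U$ is a smooth $n$-form on $T^*M$ which decays rapidly along the fibers,
together with its derivatives, we put
\[
\mathcal I(U):=(U|_{\underline0},\ \rho_*U)\in\Omega^n(M)\times\Omega^{n-1}(\p_M).
\]

\begin{Lemma}\label{lem:fubini}
For such a form $U$ on $T^*N$ one has $e^*\mathcal I(U)=\mathcal I(r_*U)$, where
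$r_*U$ is the integral of $U|_{T^*N|_X}$ over the fibers of $r$.
\end{Lemma}

\begin{proof}
This is Fubini's theorem. The map $\gamma\circ\rho$ is the projection of
$K\setminus\underline0$ to $X$, so $\gamma_*\theta^*\rho_*U=(r_*U)|_{\underline0}$.
Off $K$ we have $\beta\circ\rho=\rho\circ r$, so
$\beta_*\alpha^*\rho_*U=\rho_*r_*U$. The orientations of the fibers agree, because
in either order the preimages of $A$ and $\nc_X(A)$ add up to $C_N(A)$.
\end{proof}

\section{Homogeneous distributions as boundary values}\label{sec:distributions}

We need two facts from \cite[Chapter I, \S3]{gelfand_shilov}. First, for each real
$s$ the generalized functions on $\R$ that are homogeneous of degree $s$ under
positive dilations form a two-dimensional space. Second, for a positive integer $j$
the boundary value $(x-\bi0)^{-j/2}$ is a constant multiple of a derivative of one
of the locally integrable functions $(x-\bi0)^{1/2}$ and $\log(x-\bi0)$. Powers and
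logarithms are always principal branches.

\begin{Lemma}\label{lem:boundary}
Let $f_\epsilon(y)$ be a smooth function of $(\epsilon,y)\in[0,1]\times Y$. Assume
that $f_0$ is real with $0$ as a regular value, and that locally on $Y$ we have
$\Im f_\epsilon\leq-b\epsilon$ for some $b>0$. Let $\Gamma$ be the conormal bundle
of $\{f_0=0\}$. Then for each positive integer $j$,
\[
f_\epsilon^{-j/2}\longrightarrow(f_0-\bi0)^{-j/2}\quad\text{in }
\mathcal D'_\Gamma\quad\text{as }\epsilon\to0^+ .
\]
\end{Lemma}

\begin{proof}
Where $f_0\neq0$ the convergence is smooth. Near a zero, take coordinates
$(y_1,y')$ with $y_1=f_0$. Then $f_\epsilon-y_1$ and all its derivatives are
$O(\epsilon)$. Since $|f_\epsilon|\geq b\epsilon$, it follows that $y_1$ and all
$y'$-derivatives of $f_\epsilon$ are $O(|f_\epsilon|)$.

Let $u_\epsilon$ be $f_\epsilon^{1/2}$ or $\log f_\epsilon$. By these bounds,
$u_\epsilon$ and each of its $y'$-derivatives is $O(1+|\log|y_1||)$, uniformly in
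$\epsilon$. Hence $u_\epsilon$ converges in $L^1_{\rm loc}$ to $(y_1-\bi0)^{1/2}$,
respectively $\log(y_1-\bi0)$. For a cut-off function $\varphi$, integration by
parts in $y'$ gives
$|\widehat{\varphi u_\epsilon}(\eta)|\leq C_m(1+|\eta'|)^{-m}$ for all $m$, again
uniformly. Thus $u_\epsilon$ converges in $\mathcal D'_\Gamma$.

The operator $L_\epsilon=(\partial_1f_\epsilon)^{-1}\partial_1$ sends
$F(f_\epsilon)$ to $F'(f_\epsilon)$ for holomorphic $F$. Its coefficient tends to
$1$ in $C^\infty$, so it preserves convergence in $\mathcal D'_\Gamma$. Applying it
repeatedly to $u_\epsilon$ proves the lemma.
\end{proof}

\section{Light-cone regularity and isometric embeddings}\label{sec:lc}

For a non-degenerate symmetric tensor $g$ we write $\sigma_g(\xi)=g^{-1}(\xi,\xi)$.

\begin{Lemma}\label{lem:lc}
A submanifold $X$ of a pseudo-Riemannian manifold $(N,g)$ is LC-transversal if and
only if $g|_X$ is LC-regular. This holds in particular if $g|_X$ is non-degenerate.
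\end{Lemma}

\begin{proof}
Choose coordinates $(x',x'')$ with $X=\{x''=0\}$. Let $v\in TN|_X$ be non-zero and
put $\xi=gv$, so that $g(v,v)=\sigma_g(\xi)$. The vector $v$ is a critical point of
the quadratic form on $TX$ if and only if
\[
v\in TX,\qquad\xi\in K,\qquad(\partial_{x'}g)(v,v)=0 .
\]
The covector $\xi$ is a critical point of $\sigma_g|_K$ if and only if
\[
\xi\in K,\qquad v\in TX,\qquad(\partial_{x'}g^{-1})(\xi,\xi)=0 .
\]
These conditions are the same, as $(\partial g^{-1})(\xi,\xi)=-(\partial g)(v,v)$.
If $g|_X$ is non-degenerate, the first two already force $v=0$.
\end{proof}

The next lemma is a special case of the embedding theorems of Clarke \cite{clarke}
and Greene \cite{greene}. It is elementary because we do not care about the
dimension or the signature of the target.

\begin{Lemma}\label{lem:embedding}
Every manifold $X$ with a real symmetric $2$-tensor $g$ embeds isometrically in
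$\R^{m,m}$ for all large $m$.
\end{Lemma}

\begin{proof}
Take a smooth embedding $(x^1,\dots,x^d)\colon X\to\R^d$, and write
$g=\sum g_{ab}\,dx^adx^b$ with smooth functions $g_{ab}$ on $X$. The identity
\[
2f\,du\,dv=d(fu)\,dv+d(fv)\,du-df\,d(uv)
\]
turns this into $g=\sum_{l=1}^mdu_l\,dv_l$ for suitable functions $u_l,v_l$. After
adding the pairs $(x^a,0)$, and any number of pairs $(0,0)$, the map $(u,v)$ is an
isometric embedding into $(\R^{2m},\sum du_ldv_l)\cong\R^{m,m}$.
\end{proof}

\section{Construction of the curvature measures}\label{sec:construction}

\subsection{Double forms}

Let $G$ be a complex metric on $M^n$. For a non-zero complex tangent vector $v$ the
number $G(v,\bar v)$ has positive real part. So $G$ is non-degenerate, and taking
$v=G^{-1}\xi$ shows that $\Re\sigma_G(\xi)>0$ for real $\xi\neq0$. The complex
symmetric matrices with positive real part form a convex set. On it we let
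$\sqrt{\det G}$ be the holomorphic branch that is positive on real matrices.

In this subsection $G$ may also be a pseudo-Riemannian metric of signature $(p,q)$,
in which case we put $\sqrt{\det G}:=\bi^q|\det G|^{1/2}$. In both cases the usual
formulas define the Levi-Civita connection $\nabla$ and its curvature.

A \emph{double form} is a differential form on the manifold $T^*M$ with values in
the pull-back of $\ext T^*M\otimes\C$. The product is
$(a\otimes b)(a'\otimes b')=(a\wedge a')\otimes(b\wedge b')$, so double forms of
bidegrees $(j,j)$ commute with each other. We use three of them:
\begin{gather*}
G=\sum G_{ij}\,dx^i\otimes dx^j,\qquad
\nabla\xi=\sum\big(d\xi_j-\Gamma_{ij}^l\,\xi_l\,dx^i\big)\otimes dx^j,\\
R=\tfrac14\sum R_{ijkl}\,(dx^i\wedge dx^j)\otimes(dx^k\wedge dx^l).
\end{gather*}
Here $\nabla\xi$ is the covariant derivative of the tautological section, and the
sign of $R$ is such that $R=\frac12G^2$ on the unit sphere. The \emph{Berezin
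integral} $\Ber_G$ sends $a\otimes\sqrt{\det G}\,dx^1\wedge\dots\wedge dx^n$ to $a$,
and kills the terms of lower degree in the second factor. It is independent of the
oriented coordinates. Expanding the exponential, we get
\begin{equation}\label{eq:P}
\Ber_G\exp\Big(\nabla\xi+tG+\frac R{2\pi}\Big)=\sum_{k,j}t^kP^G_{k,j},\qquad
P^G_{k,j}=\frac{\Ber_G\big(G^k(\nabla\xi)^jR^\nu\big)}{k!\,j!\,\nu!\,(2\pi)^\nu},
\end{equation}
where $k+j+2\nu=n$. If there is no such integer $\nu\geq0$, then $P^G_{k,j}=0$. Each
$P^G_{k,j}$ is a smooth $n$-form on $T^*M$, polynomial along the fibers and
homogeneous of degree $j$ under dilations. The form $P^G_{k,0}$ is pulled back from
$M$.

\subsection{Complex metrics}

\begin{Definition}
The \emph{Gaussian form} of a complex metric $G$ is
\[
U_G=\mathrm e^{-\pi\sigma_G}\,\Ber_G\exp\Big(\nabla\xi+tG+\frac R{2\pi}\Big).
\]
We define smooth forms by $\mathcal I(U_G)=\sum_kt^k(\kappa_k^G,\lambda_k^G)$, and
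put $\Lambda_k^G=[\kappa_k^G,\lambda_k^G]$.
\end{Definition}

Let $S\subset T^*M$ be the unit cosphere bundle of some Riemannian metric. Under the
map $(0,\infty)\times S\to T^*M$, $(u,\xi)\mapsto u\xi$, the form $P=P^G_{k,j}$ pulls
back to $u^jP+u^{j-1}du\wedge\iota_EP$. For $\Re\sigma>0$ and $j\geq1$ we have
$\int_0^\infty\mathrm e^{-\pi\sigma u^2}u^{j-1}du=\sigma^{-j/2}/(j\omega_j)$.
Therefore
\begin{equation}\label{eq:complex_forms}
\kappa_k^G=P^G_{k,0},\qquad
\lambda_k^G=\sum_{j\geq1}\frac{\sigma_G^{-j/2}}{j\omega_j}\,\iota_EP^G_{k,j}.
\end{equation}

\subsection{Pseudo-Riemannian metrics}

Let $(M,g)$ be pseudo-Riemannian. The derivative of $\sigma_g$ along the fibers does
not vanish off the zero section. So the light cone $\{\sigma_g=0\}\subset\p_M$ is a
smooth hypersurface, transversal to the fibers of $\pi$. Let $\Gamma_M$ denote its
conormal bundle.

\begin{Definition}\label{def:LK}
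We put
\begin{equation}\label{eq:real_forms}
\kappa_k^M=P^g_{k,0},\qquad
\lambda_k^M=\sum_{j\geq1}\frac{(\sigma_g-\bi0)^{-j/2}}{j\omega_j}\,\iota_EP^g_{k,j},
\end{equation}
and $\Lambda_k^M=[\kappa_k^M,\lambda_k^M]$, $\mu_k^M=[[\kappa_k^M,\lambda_k^M]]$.
\end{Definition}

Each summand of $\lambda_k^M$ is dilation invariant and killed by $\iota_E$, so
$\lambda_k^M$ is a generalized form on $\p_M$.

\begin{Proposition}\label{prop:limit}
Let $h$ be a Riemannian metric on $M$, and $G_\epsilon=\epsilon h-\bi g$. As
$\epsilon\to0^+$,
\[
\mathrm e^{\bi\pi k/4}\kappa_k^{G_\epsilon}\to\kappa_k^M\ \text{ in }C^\infty,\qquad
\mathrm e^{\bi\pi k/4}\lambda_k^{G_\epsilon}\to\lambda_k^M\ \text{ in }
\mathcal D'_{\Gamma_M}.
\]
\end{Proposition}

\begin{proof}
The tensor $G_\epsilon$ is non-degenerate and smooth in $\epsilon$ up to
$\epsilon=0$. Hence its connection tends to that of $g$, and its curvature form to
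$-\bi$ times that of $g$, in $C^\infty$. At a given point, take an $h$-orthonormal
basis in which $g$ is diagonal, with entries $\ell_a\neq0$. Then
\[
\sqrt{\det G_\epsilon}=\prod_a(\epsilon-\bi\ell_a)^{1/2}\longrightarrow
\mathrm e^{-\bi\pi n/4}\,\bi^q|\det g|^{1/2}.
\]
Since $n=k+j+2\nu$, it follows from \eqref{eq:P} that
$P^{G_\epsilon}_{k,j}\to\mathrm e^{\bi\pi(j-k)/4}P^g_{k,j}$ in $C^\infty$.

Next, $\sigma_{G_\epsilon}=\bi f_\epsilon$, where
\[
f_\epsilon=\sigma_{g+\bi\epsilon h}=\sum_a\frac{\xi_a^2}{\ell_a+\bi\epsilon},\qquad
\Im f_\epsilon=-\epsilon\sum_a\frac{\xi_a^2}{\ell_a^2+\epsilon^2}.
\]
Thus Lemma \ref{lem:boundary} applies on the unit cosphere bundle of $h$, and gives
$\sigma_{G_\epsilon}^{-j/2}\to\mathrm e^{-\bi\pi j/4}(\sigma_g-\bi0)^{-j/2}$ in
$\mathcal D'_{\Gamma_M}$. Inserting both limits in \eqref{eq:complex_forms} proves
the claim.
\end{proof}

\section{Restricting the curvature measures}\label{sec:restriction}

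\subsection{The Gaussian integral}

\begin{Proposition}\label{prop:gauss}
Let $G$ be a complex metric on $N$, and $e\colon X\hookrightarrow N$ a submanifold.
Then $r_*U_G=U_{e^*G}$. Consequently
\begin{equation}\label{eq:smooth_weyl}
e^*(\kappa_k^G,\lambda_k^G)=(\kappa_k^{e^*G},\lambda_k^{e^*G}).
\end{equation}
\end{Proposition}

\begin{proof}
Suppose first that $G$ is real. Choose a local orthonormal frame
$\nu^1,\dots,\nu^c$ of $K$ which, placed after a positive coframe of $X$, gives a
positive coframe of $N$. Write the points of $T^*N|_X$ as $\xi=\xi'+\sum y_a\nu^a$,
with $\xi'\in T^*X$ extended by zero on the normal space. Then $r(\xi)=\xi'$ and
$\sigma_G(\xi)=\sigma_{e^*G}(\xi')+|y|^2$. On $T^*N|_X$ we have
\[
\nabla^N\xi+tG+\frac{R^N}{2\pi}=W+\sum_ady_a\otimes\nu^a ,
\]
where $W$ contains no $dy_a$. Modulo the ideal generated by the $1\otimes\nu^a$,
\[
W\equiv\nabla^X\xi'+t\,e^*G+\frac{e^*R^N}{2\pi}+\sum_ay_aS_a .
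\]
Here $S_a$ is the tangential part of $\nabla^N\nu^a$, that is, the second
fundamental form in the direction $\nu^a$, viewed as a double form of bidegree
$(1,1)$.

Only the terms containing every $dy_a$ contribute to $r_*$. In the exponential they
add up to
\[
\exp(W)\cdot(dy_1\wedge\dots\wedge dy_c)\otimes(\nu^1\wedge\dots\wedge\nu^c).
\]
The last factor kills the ideal above, and converts $\Ber_G$ into $\Ber_{e^*G}$.
Hence
\[
r_*U_G=\mathrm e^{-\pi\sigma_{e^*G}}\,\Ber_{e^*G}\bigg(
\exp\Big(\nabla^X\xi'+t\,e^*G+\frac{e^*R^N}{2\pi}\Big)
\int_{\R^c}\mathrm e^{-\pi|y|^2}\exp\Big(\sum_ay_aS_a\Big)dy\bigg).
\]
The $S_a$ are nilpotent and commute, so the integral equals
$\exp\big(\frac1{4\pi}\sum S_a^2\big)$. The Gauss equation
$R^X=e^*R^N+\frac12\sum S_a^2$ now gives $r_*U_G=U_{e^*G}$.

For complex $G$, put $G_z=\Re G+z\Im G$ and fix $x\in X$. There is $\delta>0$ such
that $G_z$ is a complex metric near $x$ for all $z$ in the strip $|\Re z|<\delta$.
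The map $r$ does not depend on $z$, and the fiber integral converges locally
uniformly in $z$. So at each point of $T_x^*X$, both $r_*U_{G_z}$ and $U_{e^*G_z}$
are holomorphic in the strip. They agree for real $z$, hence also for $z=\bi$, where
$G_z=G$.

Equation \eqref{eq:smooth_weyl} follows by Lemma \ref{lem:fubini}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
The first assertion is Lemma \ref{lem:lc}. The rest is local on $X$. So we may
assume that $X$ is a submanifold of $(N,\tilde g)$, and that $h$ is the restriction
of a Riemannian metric $\tilde h$ on $N$. Put
$G_\epsilon=\epsilon\tilde h-\bi\tilde g$.

The light cone of $N$ is transversal to $\p_N|_X$, because it is transversal to the
fibers. It is transversal to $\p_K$ by assumption. Thus Theorem \ref{thm:alesker}
applies with $\Gamma=\Gamma_N$, and $e^*\Lambda_k^N$ is defined. Propositions
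\ref{prop:limit} and \ref{prop:gauss} give
\begin{equation}\label{eq:forms_weyl}
e^*(\kappa_k^N,\lambda_k^N)
=\mathrm e^{\bi\pi k/4}\lim_{\epsilon\to0^+}
e^*(\kappa_k^{G_\epsilon},\lambda_k^{G_\epsilon})
=\mathrm e^{\bi\pi k/4}\lim_{\epsilon\to0^+}
(\kappa_k^{\epsilon h-\bi g},\lambda_k^{\epsilon h-\bi g})
\end{equation}
as generalized forms. This is \eqref{eq:main}, and its right hand side does not
involve $e$.
\end{proof}

\begin{Proposition}\label{prop:weyl}
$\Lambda_k$ and $\mu_k$ are Weyl invariants.
\end{Proposition}

\begin{proof}
Keep the notation of the last proof, and let $g$ be non-degenerate. Then $g$ is
LC-regular by Lemma \ref{lem:lc}. By Proposition \ref{prop:limit}, applied on $X$,
the right hand side of \eqref{eq:forms_weyl} is $(\kappa_k^X,\lambda_k^X)$. Hence
$e^*\Lambda_k^N=\Lambda_k^X$.

For $\mu_k$, let $(\zeta_\epsilon,\tau_\epsilon)$ be the pair \eqref{eq:currents} of
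the smooth valuation
$\mathrm e^{\bi\pi k/4}[[\kappa_k^{G_\epsilon},\lambda_k^{G_\epsilon}]]$. No covector
in $\Gamma_N$ vanishes on a fiber of $\pi$, so $\zeta_\epsilon$ converges in
$C^\infty$. As $D$ is a differential operator and $a$ preserves $\Gamma_N$, the forms
$\tau_\epsilon$ converge in $\mathcal D'_{\Gamma_N}$. The limit is the pair of
$\mu_k^N$. By Theorem \ref{thm:alesker} with $\Gamma_0=\emptyset$, the restriction
$e^*\mu_k^N$ is defined and is the limit of the restrictions of these smooth
valuations. By \eqref{eq:forms_weyl}, that limit is
$[[\kappa_k^X,\lambda_k^X]]=\mu_k^X$.
\end{proof}

\section{Basic properties and uniqueness}\label{sec:uniqueness}

\subsection{Normalization}

\begin{proof}[Proof of Theorem \ref{thm:weyl} i)]
By \eqref{eq:P} and \eqref{eq:real_forms}, $\Lambda_k=0$ for $k>n$, while
$\lambda_n=0$ and $\kappa_n=\Ber_g(g^n/n!)=\bi^q\vol$.

On Euclidean space, $\sum_kt^kP_{k,n-k}=\bigwedge_i(d\xi_i+t\,dx^i)$ and all other
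$P_{k,j}$ vanish. So \eqref{eq:real_forms} gives the usual forms that represent
Federer's curvature measures \cite{zaehle}. The Lipschitz-Killing curvature measures
of a Riemannian manifold are the restrictions of Federer's under an isometric
embedding in Euclidean space. By Proposition \ref{prop:weyl} they are the
$\Lambda_k$.

On $V=\R^{m,m}$ we have $\kappa_0=0$, and $\lambda_0$ is pulled back from a form of
top degree on the sphere of $V^*$. Thus $\lambda_0$ is closed, and $\mu_0^V$ has
$\tau=0$ and constant $\zeta$. It is therefore a multiple of $\chi$. Its restriction
to a point is $1$, so $\mu_0^V=\chi$. By Lemma \ref{lem:embedding} and Proposition
\ref{prop:weyl}, $\mu_0=\chi$ on every pseudo-Riemannian manifold.
\end{proof}

\subsection{Invariant valuations on flat space}

Let $(V,g)=\R^{p,q}$, with $p,q\geq1$ and $n=p+q$. We multiply elements of
$\ext V^*\otimes\ext V^*\otimes\C$ as double forms. For a non-null $w\in V$, let
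$s_w\in\OO(p,q)$ be the reflection along $w$. It fixes the covector $\xi$ if
$\xi(w)=0$.

\begin{Lemma}\label{lem:linear}
Let $1\leq k\leq n-1$ and $\xi\in V^*\setminus\{0\}$. The solutions
$T\in\ext^kV^*\otimes\ext^kV^*\otimes\C$ of
\begin{equation}\label{eq:system}
(\xi\otimes1)T=(1\otimes\xi)T=0,\qquad
s_wT=T\quad\text{for all non-null }w\in\ker\xi
\end{equation}
form a line, spanned by $T_0(\xi)=(\xi\otimes\xi)g^{k-1}$.
\end{Lemma}

\begin{proof}
Put $H=\ker\xi$ and $l=k-1\leq n-2$. The first two equations say that
$T=(\xi\otimes\xi)B$, where $B$ is uniquely determined as a bilinear form on
$\ext^lH$. The others say that $B$ is invariant under the reflections of $H$. The
radical of $g|_H$ has dimension at most one. So $g^l|_H\neq0$, and $T_0(\xi)$ is a
non-zero solution.

For the same reason, an orthogonal basis $e_1,\dots,e_{n-1}$ of $H$ contains at most
one null vector, which we put last. If $I\neq J$ are index sets of size $l$, their
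symmetric difference has at least two elements, so it contains the index of a
non-null vector. The reflection along that vector shows that $B(e_I,e_J)=0$. Thus $B$
is diagonal with respect to \emph{every} orthogonal basis of $H$.

Now let $e_a$ be non-null, $b\neq a$, and $\vartheta=g(e_b,e_b)/g(e_a,e_a)$. For
small $u\neq0$, replacing $e_a,e_b$ by $e_a+ue_b$, $e_b-u\vartheta e_a$ gives another
orthogonal basis. If $I$ has size $l-1$ and contains neither $a$ nor $b$, then
\begin{align*}
0&=B\big(e_I\wedge(e_a+ue_b),\,e_I\wedge(e_b-u\vartheta e_a)\big)\\
&=u\big(B(e_I\wedge e_b,e_I\wedge e_b)-\vartheta B(e_I\wedge e_a,e_I\wedge e_a)\big).
\end{align*}
The vectors $e_1,\dots,e_l$ are non-null. Exchanging them one at a time, we see that
$B$ is determined by its diagonal entry at $e_1\wedge\dots\wedge e_l$.
\end{proof}

The dimension in the next proposition was first found in \cite{bf}.

\begin{Proposition}\label{prop:flat}
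The valuations $\mu_0,\dots,\mu_n,\bar\mu_1,\dots,\bar\mu_{n-1}$ form a basis of the
space of isometry invariant generalized valuations on $V$.
\end{Proposition}

\begin{proof}
\emph{Step 1: independence.} These $2n$ valuations are invariant by Proposition
\ref{prop:weyl}. Suppose that $\sum a_k\mu_k+\sum b_k\bar\mu_k=0$ with $b_0=b_n=0$,
and let $k$ be minimal with $(a_k,b_k)\neq0$. Restricting to a non-degenerate
$k$-dimensional subspace of negative index $q'$ gives $a_k+(-1)^{q'}b_k=0$. For
$1\leq k\leq n-1$ both parities of $q'$ occur. So $a_k=b_k=0$ in all cases, a
contradiction. It remains to show that the invariant valuations form a space of
dimension at most $2n$.

\emph{Step 2: the defining current.} Let $(\zeta,\tau)$ describe an invariant
valuation. By translation invariance $\zeta$ is constant, and the coefficients of
$\tau$, viewed on $V\times(V^*\setminus\{0\})$, depend only on $\xi$. Write
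$\tau=\sum\tau_k$, where $\tau_k$ has degree $k$ in $dx$ and $n-k$ in $d\xi$. Each
$\tau_k$ is closed, vertical, dilation invariant and killed by $\iota_E$. The last
property gives $\tau_0=0$. Since $\tau_n$ is closed and $V^*\setminus\{0\}$ is
connected, $\tau_n$ is a constant multiple of $dx^1\wedge\dots\wedge dx^n$. So it
suffices to show that for $1\leq k\leq n-1$ the form $\tau_k$ lies in a fixed space
of dimension two.

Write
\[
\tau_k=\sum_{|I|=|J|=k}T_{IJ}(\xi)\,dx^I\wedge
\iota_{\partial/\partial\xi_J}(d\xi_1\wedge\dots\wedge d\xi_n),\qquad
T=\sum T_{IJ}\,dx^I\otimes dx^J .
\]
Then $T$ is a generalized function on $V^*\setminus\{0\}$ with values in
$\ext^kV^*\otimes\ext^kV^*\otimes\C$, homogeneous of degree $k-n$. It is
$\OO(p,q)$-equivariant, because $\tau_k$ and $d\xi_1\wedge\dots\wedge d\xi_n$ both
transform by the determinant. Verticality means that $(\xi\otimes1)T=0$, and
$\iota_E\tau_k=0$ means that $(1\otimes\xi)T=0$.

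\emph{Step 3: $T$ is a multiple of $T_0$.} Let $s(\xi)\in\OO(p,q)$ depend smoothly on
$\xi$ in some open set, and suppose that $s(\xi)\xi=\xi$. We claim that
$s(\xi)T(\xi)=T(\xi)$ there. Indeed, equivariance is the identity $T(A\xi)=A\,T(\xi)$
of generalized functions on $\OO(p,q)\times(V^*\setminus\{0\})$. Its two sides are
built from the pull-backs of $T$ under the submersions $(A,\xi)\mapsto A\xi$ and
$(A,\xi)\mapsto\xi$. Both are left inverses of the map $\xi\mapsto(s(\xi),\xi)$. So
the identity can be pulled back by this map \cite[Theorem 8.2.4]{hormander}, which
gives the claim.

Fix $\xi_0\neq0$. At $\xi_0$, finitely many vectors $w_1,\dots,w_d$ suffice in
\eqref{eq:system} to cut out the line $\C T_0(\xi_0)$. Extend them to smooth non-null
fields $w_i(\xi)\in\ker\xi$. We obtain a finite linear system with smooth
coefficients, which $T$ satisfies by the claim. Near $\xi_0$ its rank cannot drop,
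and its kernel contains $T_0(\xi)\neq0$. So it has constant rank, with kernel
$\C T_0(\xi)$. It follows that $T=u\,T_0$ for a unique generalized function $u$ on
$V^*\setminus\{0\}$.

\emph{Step 4: the scalar factor.} The function $u$ is $\OO(p,q)$-invariant and
homogeneous of degree $k-n-2$. The map $\sigma_g\colon V^*\setminus\{0\}\to\R$ is a
surjective submersion, and by Witt's theorem its fibers are the orbits of
$\OO(p,q)$. Infinitesimal invariance shows that $u$ is locally a generalized function
of $\sigma_g$. Transitivity on the fibers shows that these local functions agree.
Hence $u=\sigma_g^*f$ for a unique $f\in C^{-\infty}(\R)$, which is homogeneous of
degree $(k-n-2)/2$. Such $f$ form a two-dimensional space.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:weyl} ii)]
Let $\psi$ be a Weyl invariant with values in generalized valuations. On $\R^{m,m}$
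it is isometry invariant, so Proposition \ref{prop:flat} gives
\[
\psi^{\R^{m,m}}=\sum_{k=0}^{2m}a_k^m\mu_k+\sum_{k=1}^{2m-1}b_k^m\bar\mu_k
\]
with unique coefficients. By restriction, the same formula holds on every
pseudo-Riemannian submanifold of $\R^{m,m}$. Apply this to $\R^{l,l}$ with $l<m$,
where the terms with $k\geq2l$ become multiples of $\mu_{2l}$. We find $a_k^m=a_k^l$
and $b_k^m=b_k^l$ for $k<2l$. Thus the coefficients are independent of $m$ as soon as
$2m>k$; call them $a_k,b_k$. By Lemma \ref{lem:embedding}, any $M$ embeds in some
$\R^{m,m}$ with $2m>\dim M$, and so $\psi^M=\sum a_k\mu_k^M+\sum b_k\bar\mu_k^M$. The
coefficients are unique by Proposition \ref{prop:flat}.
\end{proof}

\begin{Remark}
By \eqref{eq:real_forms}, multiplying the metric by $u>0$ multiplies $\Lambda_k$ by
$u^{k/2}$. The invariants of \cite{bfs} have the same homogeneity, and the same
normalization $\bi^q\vol$ in dimension $k$. So Theorem \ref{thm:weyl} ii) shows that
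our $\mu_k$ are theirs. With the uniqueness theorem for curvature measures in
\cite{bfs_unique}, the same argument identifies $\Lambda_k$ for $k\geq1$. For $k=0$
the normalization does not distinguish $\Lambda_0$ from $\bar\Lambda_0$. On
$\R^{2,2}$ we obtain $\lambda_0=-\frac1{2\pi^2}(\sigma_g-\bi0)^{-2}\vol_{S^3}$, the
complex conjugate of the distribution displayed in the introduction of \cite{bfs}.
This choice affects neither theorem.
\end{Remark}

\end{document}
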